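\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools,booktabs}
\usepackage[top=1in,bottom=1.25in,left=1.2in,right=1.2in]{geometry}
\usepackage[hidelinks]{hyperref}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{linpro}{Linear Program}

\newcommand{\D}{\mathbb{D}}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[The spectral gap of hyperbolic spin orbifolds]{An elementary proof of the spectral gap bound for hyperbolic spin orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gesteau, Pal, Simmons-Duffin and Xu that the Laplacian spectral gap of a compact orientable hyperbolic spin orbifold is less than $12.137980$. The original proof combines the representation theory of $\mathrm{SL}(2,\mathbb{R})$ with a semidefinite program solved and verified by computer. Ours sums a positive radial function over the orbit of one point and compares the sum with its mean value. A polynomial of degree one gives $\lambda_1<8$ for every spin orbifold other than $[0;3,3,5]$. A polynomial of degree five gives $\lambda_1<352/29=12.137931\ldots$ for that orbifold. All of the arithmetic is displayed and can be checked by hand.
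\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper, we give an elementary proof of the universal upper bound on the first nonzero Laplace eigenvalue $\lambda_1(X)$ of a compact hyperbolic spin orbifold $X$. The bound, $\lambda_1(X)<12.137980$, is due to Gesteau, Pal, Simmons-Duffin and Xu \cite[Theorem 1.1]{GPSX}, who extended the bootstrap method of \cite{KMP,Bonifacio} to modular forms of odd weight.

In genus zero, their argument uses the Riemann--Roch theorem to produce modular forms of weights $3$ and $6$. It derives spectral identities for quadruple products of these forms from the representation theory of $\mathrm{SL}(2,\mathbb{R})$, and applies to them a functional found by semidefinite programming and verified by computer in rational arithmetic. In positive genus it appeals to \cite{KMP}. The first few bootstrap identities can be handled by hand, as in \cite{KMP}, but at the cost of a weaker constant.

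Our starting point is a Poincar\'e series for functions, so that no modular forms are needed. We apply a polynomial in the Laplacian to a power of $1-|z|^2$ on the Poincar\'e disk, and sum the result over the orbit of the origin. If the polynomial is nonpositive at every nonzero eigenvalue, the sum is at most an explicit rational number. If the summands are positive, a few orbit points can be enough to show that the sum exceeds that number. We obtain the following theorems.

\begin{thm}[Universal upper bound]\label{thm:main}
Every compact connected orientable hyperbolic spin orbifold $X$ satisfies
\begin{equation*}
\lambda_1(X)<\frac{352}{29}=12.137931\ldots<12.137980\,.
\end{equation*}
\end{thm}

\begin{rem}
There is little room for improvement, since the numerical value of $\lambda_1([0;3,3,5])$ reported in \cite{GPSX} is $12.13623\ldots$. We do not use this value.
\end{rem}

\begin{thm}[Upper bound with one exception]\label{thm:eight}
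If $X$ is as in Theorem \ref{thm:main} and its signature is not $[0;3,3,5]$, then
\begin{equation*}
\lambda_1(X)<8\,.
\end{equation*}
\end{thm}

Let us say where the ingredients come from. The identity that we use is a special case of Selberg's pre-trace formula \cite{Selberg}, and orbit sums of negative powers of a hyperbolic cosine are classical; see also Huber \cite{Huber}. Imposing signs on the two sides of a summation formula, with the help of prescribed double zeros, is the linear programming method of Delsarte \cite{Delsarte} and Cohn--Elkies \cite{CE}. The closest precedent is the work of Fortier Bourque and Petri \cite{FBP}, who bound $\lambda_1$ for smooth surfaces by applying this method to the Selberg trace formula. Combining squared test functions with explicit geometric data goes back to Booker--Str\"ombergsson \cite{BS} and Lin--Lipnowski \cite{LL}, and underlies the numerical estimates in \cite[Section 4]{GPSX}. Discarding most signatures by a coarse bound is also a step in \cite{KMP}, where the Yang--Yau inequality is used.

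What we add is the choice of base point and test functions. Evaluating at an orbifold point of maximal order, instead of taking a trace, avoids the identity and elliptic integrals of the trace formula and the enumeration of closed geodesics. It also multiplies the effective area by the order of the point, which sets $[0;3,3,5]$ apart from all other signatures by a factor of two.

\subsection{Organization of the paper}
Section \ref{sec:geometry} records the one consequence of a spin structure that we need. Section \ref{sec:identity} derives the spectral identity and the resulting criterion. Section \ref{sec:orbit} locates sixty orbit points for $[0;3,3,5]$. The theorems are proved in Section \ref{sec:results}, and Section \ref{sec:discussion} comments on the scope of the method.

\medskip
\textbf{Technical note:} Orbifolds are always compact, connected, orientable and of curvature $-1$. We take for granted hyperbolic trigonometry, basic elliptic theory, and two textbook facts about Fuchsian groups: the area formula, and the description of the groups of signature $[0;k_1,k_2,k_3]$ as triangle groups. No result of \cite{GPSX} or \cite{KMP} enters the proof.

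\section{Geometry of a spin orbifold}\label{sec:geometry}

Let $\D$ be the unit disk with the metric $4|dz|^2/(1-|z|^2)^2$, distance $d$ and area element $dA$. Write $X=\Gamma\backslash\D$ with $\Gamma$ a cocompact Fuchsian group. We say that $X$ has signature $[g;k_1,\dots,k_r]$ if it has genus $g$ and orbifold points of orders $k_1\leq\dots\leq k_r$. Its area is \cite[\S10.4]{Beardon}
\begin{equation*}
\vol(X)=2\pi\mu,\qquad \mu:=2g-2+\sum_{i=1}^r\Big(1-\frac1{k_i}\Big)>0\,.
\end{equation*}

As in \cite{GPSX}, we call $X$ a \emph{spin orbifold} if $\Gamma$, viewed inside $\mathrm{PSL}(2,\mathbb{R})$, lifts isomorphically to a subgroup of $\mathrm{SL}(2,\mathbb{R})$. The only element of order two in $\mathrm{SL}(2,\mathbb{R})$ is $-\mathrm{Id}$, which projects to the identity. Hence $\Gamma$ has no element of order two, and \emph{all the $k_i$ are odd}.

\begin{defn}[Orbit density]
Put $m:=k_r$, or $m:=1$ if $r=0$. We conjugate $\Gamma$ so that the stabilizer of $0\in\D$ has order $m$, and define
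\begin{equation*}
\rho:=\frac{4\pi}{m\vol(X)}=\frac{2}{m\mu}\,.
\end{equation*}
\end{defn}

\begin{lemma}\label{lem:density}
The orbifold $[0;3,3,5]$ has $\rho=3$. Every other spin orbifold has $\rho\leq 3/2$.
\end{lemma}

\begin{proof}
If $r=0$, then $g\geq2$ and $m\mu\geq2$. Otherwise $m\geq3$, and each orbifold point contributes at least $2/3$ to $\mu$. If $g\geq1$ or $r\geq4$, this gives $\mu\geq2/3$ and again $m\mu\geq2$. Since $\mu>0$, the remaining case is $g=0$, $r=3$, $m\geq5$, where
\begin{equation*}
m\mu=m\Big(1-\frac1{k_1}-\frac1{k_2}\Big)-1\,.
\end{equation*}
For $m\geq7$ this is at least $4/3$. For $m=5$, the pairs $(k_1,k_2)=(3,3),(3,5),(5,5)$ give $2/3$, $4/3$, $2$ respectively.
\end{proof}

\section{A spectral identity from a single orbit}\label{sec:identity}

\subsection{Radial functions}
The Laplacian on $\D$ is $\Delta=(1-|z|^2)^2\partial_z\partial_{\bar z}$. Set
\begin{equation*}
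u(z):=1-|z|^2=\cosh^{-2}\big(d(0,z)/2\big)\,.
\end{equation*}
For every integer $s\geq2$, direct computation gives
\begin{equation}\label{eq:basic}
\Delta u^s=s(s-1)\,u^s-s^2\,u^{s+1},\qquad \int_\D u^s\,dA=\frac{4\pi}{s-1}\,.
\end{equation}

Let $\phi_0,\phi_1,\dots$ be a real orthonormal basis of $L^2(X)$ with $-\Delta\phi_j=\lambda_j\phi_j$, where $0=\lambda_0<\lambda_1\leq\lambda_2\leq\cdots$ and $\phi_0=\vol(X)^{-1/2}$. We regard the $\phi_j$ as smooth $\Gamma$-invariant functions on $\D$, and put
\begin{equation*}
I_{j,s}:=\int_\D u^s\phi_j\,dA\,.
\end{equation*}
The functions $\phi_j$ and $|\nabla\phi_j|$ are bounded. On the circle of hyperbolic radius $R$, whose length is $O(e^R)$, both $u^s$ and $|\nabla u^s|$ are $O(e^{-2R})$. Green's formula therefore has no boundary term in the limit $R\to\infty$, and
\begin{equation}\label{eq:green}
\int_\D(\Delta u^s)\,\phi_j\,dA=-\lambda_jI_{j,s}\,.
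\end{equation}

\begin{lemma}\label{lem:sign}
We have $\phi_j(0)\,I_{j,s}\geq0$ for all $j\geq0$ and all integers $s\geq2$.
\end{lemma}

\begin{proof}
By \eqref{eq:basic} and \eqref{eq:green},
\begin{equation*}
s^2I_{j,s+1}=\big(\lambda_j+s(s-1)\big)I_{j,s}\,,
\end{equation*}
so the sign of $I_{j,s}$ does not depend on $s$. As $s\to\infty$, the probability measures $\frac{s-1}{4\pi}u^s\,dA$ concentrate at $0$, and hence $\frac{s-1}{4\pi}I_{j,s}\to\phi_j(0)$. The lemma follows.
\end{proof}

\subsection{The identity and the linear program}

\begin{prop}[Pre-trace formula]\label{prop:identity}
Let $q$ be a real polynomial, $s\geq2$ an integer, and $K:=q(-\Delta)u^s$. Then
\begin{equation}\label{eq:identity}
\sum_{w\in\Gamma\cdot0}K(w)=\frac{\rho\,q(0)}{s-1}+\frac1m\sum_{j=1}^\infty q(\lambda_j)\,\phi_j(0)\,I_{j,s}\,,
\end{equation}
where each point of the orbit $\Gamma\cdot0$ is counted once.
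\end{prop}

\begin{proof}
Consider $F(z):=\sum_{\gamma\in\Gamma}K(\gamma z)$. By \eqref{eq:basic}, each $\Delta^nK$ is a polynomial in $u$ divisible by $u^2$, and so is $O(e^{-2d(0,z)})$. By comparison of areas, the number of $\gamma$ with $d(0,\gamma z)\leq R$ is $O(e^R)$, locally uniformly in $z$. The series therefore converges locally uniformly after any number of applications of $\Delta$. By elliptic regularity, $F$ is a smooth function on $X$, and so its eigenfunction expansion converges pointwise. Unfolding and using \eqref{eq:green} repeatedly, we find the coefficients
\begin{equation*}
\int_XF\phi_j\,dA=\int_\D K\phi_j\,dA=q(\lambda_j)\,I_{j,s}\,.
\end{equation*}
Thus
\begin{equation*}
m\sum_{w\in\Gamma\cdot0}K(w)=F(0)=\sum_{j=0}^\infty q(\lambda_j)\,\phi_j(0)\,I_{j,s}\,.
\end{equation*}
By \eqref{eq:basic}, the term $j=0$ equals $\frac{4\pi q(0)}{(s-1)\vol(X)}$. Dividing by $m$ gives \eqref{eq:identity}.
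\end{proof}

\begin{linpro}[Criterion for an upper bound]\label{lp}
Let $\lambda_*>0$, and let $q$, $s$ and $K$ be as in Proposition \ref{prop:identity}. Suppose that
\begin{enumerate}
\item $q(\lambda)\leq0$ for all $\lambda\geq\lambda_*$;
\item $\displaystyle\sum_{w\in\Gamma\cdot0}K(w)>\frac{\rho\,q(0)}{s-1}$.
\end{enumerate}
Then $\lambda_1(X)<\lambda_*$.
\end{linpro}

\begin{proof}
If $\lambda_1\geq\lambda_*$, then by (1) and Lemma \ref{lem:sign} every term of the last sum in \eqref{eq:identity} is nonpositive. This contradicts (2).
\end{proof}

\section{Orbit points for the \texorpdfstring{$[0;3,3,5]$}{[0;3,3,5]} orbifold}\label{sec:orbit}

Our functions $K$ will be positive on all of $\D$. We therefore only need to exhibit some orbit points, and need not show that the list is complete up to any radius.

\begin{lemma}\label{lem:orbit}
Let $X$ have signature $[0;3,3,5]$. For $i=1,2,3,4$, the orbit $\Gamma\cdot0$ contains at least $n_i$ points at which $u=u_i$, where $(n_1,n_2,n_3,n_4)=(10,10,20,20)$ and
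\begin{equation*}
u_1=\frac{3-\sqrt5}{2},\qquad u_2=\frac{7-3\sqrt5}{2},\qquad u_3=\frac{13-5\sqrt5}{22},\qquad u_4=\frac{17-7\sqrt5}{22}\,.
\end{equation*}
\end{lemma}

\begin{proof}
The group $\Gamma$ is the orientation-preserving subgroup of the group generated by reflections in a triangle with angles $\pi/5,\pi/3,\pi/3$ \cite[\S10.6]{Beardon}, with the first vertex at $0$. The two groups have the same orbit of $0$, because a reflection fixes it. The ten copies of the triangle around $0$ form a regular decagon with angles $2\pi/3$, whose images tile $\D$, three at each corner. The orbit $\Gamma\cdot0$ consists of their centers. It is thus the vertex set of the dual tiling by equilateral triangles with angles $\pi/5$. The side length $\ell$ of these triangles satisfies
\begin{equation*}
\cosh\ell=\frac{\cos(\pi/5)}{1-\cos(\pi/5)}=2+\sqrt5\,.
\end{equation*}

Follow one of the ten edges from $0$ to a vertex $a$. Then follow an edge from $a$ to a vertex $w$, so that the two edges enclose the angle $i\pi/5$, on either side. Let $\beta_i$ be the base angle of the isosceles triangle $0aw$. Cutting it into two right triangles gives
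\begin{equation*}
\sinh\frac{d(0,w)}2=\sinh\ell\,\sin\frac{i\pi}{10},\qquad \cot\beta_i=\cosh\ell\,\tan\frac{i\pi}{10}\,.
\end{equation*}
The first formula reads $1/u(w)=1+(8+4\sqrt5)\sin^2(i\pi/10)$, that is, $u(w)=u_i$.

Measured from a fixed edge at $0$, the points $w$ so obtained lie in the directions $k\pi/5\pm\beta_i$, $k=0,\dots,9$. At least ten of these are distinct. For $i=2$, the points $0$ and $w$ are the opposite vertices of two adjacent tiles, so $\beta_2=\pi/10$. The second formula then gives $0<\beta_4<\beta_3<\pi/10$. Hence all twenty directions are distinct for $i=3,4$.
\end{proof}

\section{Results: bounds from two explicit polynomials}\label{sec:results}

\begin{proof}[Proof of Theorem \ref{thm:eight}]
Take $s=4$, $\lambda_*=8$ and $q(\lambda)=8-\lambda$. By \eqref{eq:basic},
\begin{equation*}
K=20u^4-16u^5\,.
\end{equation*}
This function is positive on $\D$ and $K(0)=4$. Since the orbit has more than one point and $\rho\leq3/2$ by Lemma \ref{lem:density},
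\begin{equation*}
\sum_{w\in\Gamma\cdot0}K(w)>4\geq\frac{8\rho}{3}\,.
\end{equation*}
Linear Program \ref{lp} gives $\lambda_1(X)<8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:eight} we may assume that $X=[0;3,3,5]$, so that $\rho=3$. Take $s=6$, $\lambda_*=352/29$ and
\begin{equation*}
q(\lambda)=(352-29\lambda)\,(40-\lambda)^2\Big(1-\frac{\lambda}{84}\Big)^2 .
\end{equation*}
Condition (1) of Linear Program \ref{lp} is evident. Condition (2) reads
\begin{equation}\label{eq:goal}
\sum_{w\in\Gamma\cdot0}K(w)>\frac{3\cdot352\cdot40^2}{5}=337920\,.
\end{equation}

To find $K$, we start from $u^6$ and apply the five factors of $q(-\Delta)$ one after another, using \eqref{eq:basic}. The successive coefficients are as follows.
\begin{center}
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lrrrrrr}
\toprule
Factor & $u^6$ & $u^7$ & $u^8$ & $u^9$ & $u^{10}$ & $u^{11}$\\
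\midrule
$(\Delta+40)/2$ & $35$ & $-18$ & & & &\\
$(\Delta+40)/2$ & $1225$ & $-1368$ & $441$ & & &\\
$(\Delta+84)/42$ & $3325$ & $-5154$ & $3066$ & $-672$ & &\\
$(\Delta+84)/42$ & $9025$ & $-18312$ & $16233$ & $-7168$ & $1296$ &\\
$29\Delta+352$ & $11028550$ & $-38171940$ & $58097760$ & $-47618368$ & $20676384$ & $-3758400$\\
\bottomrule
\end{tabular}
\end{center}
The last row is $K$. In terms of $v:=1-u=|z|^2$ it becomes $K=u^6P(v)$, with
\begin{equation*}
P(v)=253986+917988\,v+1716960\,v^2+2496832\,v^3+1884384\,v^4+3758400\,v^5 .
\end{equation*}
All the coefficients are positive. Hence $K>0$ on $\D$, and $P$ is increasing on $[0,1]$.

We may therefore discard all orbit points except the origin, where $K(0)=253986$, and the points of Lemma \ref{lem:orbit}. In the next table $v_i=1-u_i$, and every entry in the last four columns is rounded down.
\begin{center}
\renewcommand{\arraystretch}{1.2}
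\begin{tabular}{ccllrr}
\toprule
$i$ & $n_i$ & $u_i^6$ & $v_i$ & $P(v_i)$ & $n_iu_i^6P(v_i)$\\
\midrule
$1$ & $10$ & $3.10562\cdot10^{-3}$ & $0.6180339$ & $2680397$ & $83242.9$\\
$2$ & $10$ & $9.644\cdot10^{-6}$ & $0.8541$ & $6557000$ & $632.3$\\
$3$ & $20$ & $3.2\cdot10^{-7}$ & $0.9172$ & $8240000$ & $52.7$\\
$4$ & $20$ & $5.28\cdot10^{-8}$ & $0.9387$ & $8890000$ & $9.3$\\
\bottomrule
\end{tabular}
\end{center}
Adding up,
\begin{equation*}
\sum_{w\in\Gamma\cdot0}K(w)>253986+83242.9+632.3+52.7+9.3=337923.2\,.
\end{equation*}
This proves \eqref{eq:goal}, and Linear Program \ref{lp} gives $\lambda_1(X)<352/29$.
\end{proof}

\section{Discussion}\label{sec:discussion}

We have deduced the universal bound from one identity and two polynomials. We close with three comments, none of which is needed for the proof.

\begin{enumerate}
\item The quintic was found as follows. Once $s$, $\lambda_*$ and the orbit points are fixed, write $q=(\lambda_*-\lambda)Q^2$ with $Q$ a monic quadratic. The difference of the two sides of condition (2) is then a quadratic function of the two free coefficients of $Q$. Its maximizer has roots near $40$ and $88$. We moved the second root to $84$ to keep the integers small.

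\item The spin structure entered only through Lemma \ref{lem:density}. In particular, $\lambda_1<8$ holds for every hyperbolic orbifold with $\rho\leq3/2$, whether or not it is spin.

\item The paper \cite{GPSX} also contains bounds on the Dirac spectrum, and sharper bounds on $\lambda_1$ in the presence of harmonic spinors. We have not reproved these. The most accessible one seems to be $\lambda_1<4.763782$ for orbifolds carrying a harmonic spinor, where the critical signature is $[1;3]$. This signature is not rigid, so Lemma \ref{lem:orbit} would have to be replaced by an estimate that is uniform over a moduli space.
\end{enumerate}

\end{document}
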